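\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcounter{dummy}\numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{cor}[dummy]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Tube}{\operatorname{Tube}}

\title{The Goussarov--Habiro conjecture for welded string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

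\begin{document}

\begin{abstract}
Meilhan and Yasuhara showed that two long welded knots are $w_k$-equivalent exactly when they share all finite type invariants of degree less than $k$. The same statement for string links, a welded form of the Goussarov--Habiro conjecture, was known for $k\leq 3$. In this paper we prove it for every $k$ and any number of strands. We show that the graded quotients of the $w_k$-filtration are free abelian groups of trees and wheels, detected by Milnor invariants and by a non-commutative Jacobian. We deduce that the finite type filtration has torsion-free quotients. Finally, we show that all finite type invariants descend along Satoh's tube map to ribbon tubes in the $4$-ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theory of finite type invariants raises two basic questions. The first asks which invariants exist, and over $\Q$ it is answered by an \emph{expansion} such as the Kontsevich integral. The second asks when two knotted objects share all invariants of a given degree. Goussarov \cite{Gou} and Habiro \cite{Hab} answered it for knots: two knots share all invariants of degree less than $k$ if and only if they are related by local moves called $C_k$-moves. The \emph{Goussarov--Habiro conjecture} predicts the same for string links. An expansion does not decide this, since it cannot see torsion. Indeed, Massuyeau \cite{Mas} showed that questions of this kind are instances of the dimension subgroup problem.

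\medskip

Both questions have counterparts one dimension higher. \emph{Welded string links} are a diagrammatic model for ribbon tubes in the $4$-ball \cite{Sat,ABMW}. Bar-Natan and Dancso \cite{BND} answered the first question for them by constructing an expansion with values in arrow diagrams. For the second, Meilhan and Yasuhara \cite{MY} introduced \emph{$w_k$-equivalence}, the welded analogue of $C_k$-equivalence. They proved that it characterises the invariants of degree less than $k$ when there is one strand, in parallel with earlier work on ribbon $2$-knots \cite{HS}. Casejuane and Meilhan \cite{CM} studied the conjecture that this holds for any number of strands, and verified it for $k\leq 3$. Colombari \cite{Col} showed that the coarser relation generated by $w_k$-equivalence and concordance is classified by Milnor invariants. To our knowledge the conjecture has remained open for $k\geq4$ on two or more strands. The main theorem of this paper settles it (Theorem~\ref{thm:main}).

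\begin{thm*}
For all $n,k\geq 1$, two welded string links on $n$ strands are $w_k$-equivalent if and only if they share all finite type invariants of degree less than $k$. Integer valued invariants suffice.
\end{thm*}

Our approach comes from the description of the Kashiwara--Vergne groups by Dancso, Halacheva and Robertson \cite{DHR}, which builds on \cite{BND}. They complete a finitely presented circuit algebra of welded objects over $\Q$ and identify the completion with its associated graded. A group-like element then has two coordinates. Its \emph{tree part} is a basis-conjugating automorphism. Its \emph{wheel part} is a series of cyclic words, which they control using a non-commutative Jacobian. We carry out the same programme over $\Z$, for the $w_k$-filtration. The tree part becomes the action on meridians, and the wheel part becomes the Jacobian of the Wirtinger relations.

Let $L_k$ be the degree $k$ part of the free Lie ring on $n$ letters, and let $\cyc_k$ be the free abelian group on cyclic words of length $k$ in these letters. The main theorem follows from the computation of the associated graded (Theorem~\ref{thm:graded}).

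\begin{thm*}
For $k\geq 2$, the $w_k$-trivial welded string links on $n$ strands, taken up to $w_{k+1}$-equivalence, form a group isomorphic to $L_k^{\oplus n}\oplus\cyc_k$.
\end{thm*}

The difficulty is that $w_k$-equivalence is defined using trees only. A wheel has to be represented by a tree whose head lies between its own tails, and there are many ways to do this. We show in Lemma~\ref{lem:wheel} that they all agree, by a non-linear version of the identity $\det(1-AB)=\det(1-BA)$.

It is shown in \cite{DHR} that an expansion identifies the rational completion with its associated graded. Our next result is an additive counterpart over the integers (Theorem~\ref{thm:completion}).

\begin{thm*}
The quotients of the finite type filtration on the monoid ring of welded string links are free abelian, with an explicit basis. In particular, every finite type invariant with values in $\Z/m$ lifts to an integer valued invariant of the same degree.
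\end{thm*}

The interpretation of welded string links as surfaces goes through Satoh's tube map, which is surjective but is not known to be injective. A priori, therefore, an invariant of diagrams need not be an invariant of surfaces. For finite type invariants we remove this doubt (Theorem~\ref{thm:group} and Corollary~\ref{cor:tube}).

\begin{thm*}
Every finite type invariant of a welded string link is determined by its group, marked by the initial and final meridians. Consequently, it is an invariant of the associated ribbon tube.
\end{thm*}

\begin{remark}
We do not settle the Goussarov--Habiro conjecture for classical string links, nor the injectivity of the tube map. For closed welded links the main theorem is false; see Remark~\ref{rmk:closed}.
\end{remark}

\section{Preliminaries}

Fix $n\geq1$. We write $[g,h]=g^{-1}h^{-1}gh$, and $\Gamma_kG$ for the lower central series of a group $G$. For a set $S$, let $F(S)$ be the free group on $S$. We identify $\Gamma_kF(S)/\Gamma_{k+1}F(S)$ with the degree $k$ part $L_k(S)$ of the free Lie ring. Put $X=\{x_1,\dots,x_n\}$, $F=F(X)$ and $L_k=L_k(X)$. For a word $c=c_1\cdots c_m$ we write
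\[ c\cdot g=[c_1,[c_2,\dots,[c_m,g]\dots]], \]
both in groups and in Lie rings. If $c$ is empty, then $c\cdot g=g$.

\subsection{Welded string links and word diagrams}

\begin{definition}
A \emph{Gauss diagram} consists of $n$ ordered, oriented intervals, called strands, and finitely many signed arrows with endpoints on them. An arrow records a crossing, with its tail on the over-strand and its head on the under-strand. A \emph{welded string link} is a Gauss diagram up to the Reidemeister moves R1, R2, R3 and the move OC, which exchanges two adjacent tails. Stacking makes the set $\W_n$ of welded string links a monoid, with unit $1$.
\end{definition}

Because of OC, the position of a tail matters only through the arc between two heads on which it lies. This leads to the following notation, a version of the arrow presentations of \cite{MY} and the welded graphs of \cite{AM}.

\begin{definition}
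A \emph{word diagram} $D$ consists of $n$ strands, a finite set of interior points called \emph{heads}, and a \emph{label} $u_e\in F(D)$ for each head $e$. Here $F(D)$ is the free group on the \emph{arcs} into which the heads cut the strands. We write $e^-$ and $e^+$ for the arcs just before and just after $e$, and $x_i$ and $x_i'$ for the initial and final arcs of strand $i$. The \emph{relator} of $e$ is
\[ r_e=u_e^{-1}\,e^-\,u_e\,(e^+)^{-1}. \]
To \emph{erase} $e$ is to delete it and identify $e^-$ with $e^+$ in all other labels. The result is denoted $D\setminus e$. We consider the following moves and their inverses.
\begin{itemize}
\item[(S)] Split a head labelled $uv$ into two consecutive heads labelled $u$ and $v$, where the new arc between them occurs in no label; or erase a head labelled $1$.
\item[(K)] Erase a head $e$ labelled $(e^-)^{\pm1}$ or $(e^+)^{\pm1}$.
\item[(C)] For two \emph{distinct} heads $e$ and $f$, change $u_f$ modulo the normal closure of $r_e$.
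\end{itemize}
\end{definition}

We will mostly use (C) in the following form. Put $\delta_e=(e^-)^{-1}e^+$. In the label of any head other than $e$, we may make the replacement
\begin{equation}\label{eq:subst}
\delta_e\ \longmapsto\ [e^-,u_e].
\end{equation}

\begin{lemma}
Welded string links are the same as word diagrams modulo \textup{(S)}, \textup{(K)} and \textup{(C)}.
\end{lemma}

\begin{proof}
A Gauss diagram modulo OC is a word diagram all of whose labels are arcs or inverses of arcs: an arrow of sign $\epsilon$ with tail on the arc $a$ gives the label $a^\epsilon$. A general word diagram gives a Gauss diagram by spelling each label and splitting it into letters. Two spellings differ by R2 and OC. Thus (S) corresponds to R2, and (K) corresponds to R1.

In the presence of R2, it is enough to impose the braid-like R3 moves in which the top strand passes over the crossing of the other two. Such a move involves a head $e$ labelled $t^\epsilon$ and two other consecutive heads. It changes the labels of the latter from $(e^-)^\eta,\,t^\epsilon$ to $t^\epsilon,\,(e^+)^\eta$, and all four choices of the signs $\epsilon,\eta$ occur. This follows from (S) and (C). Conversely, with R2 it lets us replace one occurrence of $e^+$ by $t^{-\epsilon}e^-t^\epsilon$ in the label of another head, which gives (C) when $u_e$ is a letter. For general $u_e$, split $e$ into letters, apply this replacement once for each letter, and merge again.
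\end{proof}

\subsection{Two filtrations}

\begin{definition}
For $k\geq1$, \emph{$w_k$-equivalence}, denoted $\sim_k$, is the equivalence relation on $\W_n$ generated by the move
\begin{itemize}
\item[(W$_k$)] multiply a label of $D$ by an element of $\Gamma_kF(D)$.
\end{itemize}
\end{definition}

This relation is compatible with stacking, $\sim_{k+1}$ implies $\sim_k$, and $D\sim_1 1$ for every $D$.

\begin{remark}
In \cite{MY}, $w_k$-equivalence is generated by surgeries along $w$-trees with at least $k$ tails. By the expansion rule which defines it, such a surgery inserts a head labelled by an iterated commutator of the arcs carrying the tails, with an inverse for each twist. Iterated commutators with at least $k$ leaves generate $\Gamma_kF(D)$, so the two definitions agree.
\end{remark}

For a set $S$ of arrows of a Gauss diagram $D$, let $D_S$ be the result of deleting them, that is, of making the corresponding crossings virtual.

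\begin{definition}[\cite{GPV}]
Let $\I^d\subseteq\Z[\W_n]$ be spanned by the sums $\sum_{S'\subseteq S}(-1)^{|S'|}D_{S'}$ with $|S|=d$. An invariant with values in an abelian group is of \emph{finite type of degree at most $d$} if its linear extension vanishes on $\I^{d+1}$.
\end{definition}

The $\I^d$ form a descending filtration, and $\I^d\I^{d'}\subseteq\I^{d+d'}$. The diagrams $D_S$ are indexed by the vertices of a cube, whose coordinate $t_e$ is $1$ if the arrow $e$ is kept and $0$ if it is deleted. A rational invariant has degree at most $d$ exactly when its restriction to each such cube is given by a polynomial of degree at most $d$. In particular, a product of rational invariants of degrees at most $d$ and $d'$ has degree at most $d+d'$.

The easy half of the main theorem is known \cite{MY}. We recall the argument.

\begin{lemma}\label{lem:easy}
If $D\sim_kD'$, then $D-D'\in\I^k$.
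\end{lemma}

\begin{proof}
We may assume that $D'=D\setminus e$, where $u_e$ is an iterated commutator with $m\geq k$ leaves. Spell out all labels, and let $S_j$ be the set of arrows coming from the $j$th leaf. Deleting any non-empty union of the $S_j$ makes the commutator trivial and gives $D'$. Writing $\varepsilon_a$ for deletion of the arrow $a$, we obtain
\[ D-D'=\prod_{j=1}^m\Big(1-\prod_{a\in S_j}\varepsilon_a\Big)D. \]
The $j$th factor lies in the ideal generated by the operators $1-\varepsilon_a$ with $a\in S_j$. As the $S_j$ are disjoint, the right hand side lies in $\I^m$.
\end{proof}

\section{Trees, wheels and the Jacobian}

In this section we construct the invariants which will detect $w_k$-equivalence. Let $\Lambda=\Z\langle\langle\xi_1,\dots,\xi_n\rangle\rangle$, and let $I$ be its augmentation ideal. The Magnus expansion $x_i\mapsto1+\xi_i$ maps $\Gamma_kF$ into $1+I^k$, so it extends to $\widehat F=\varprojlim F/\Gamma_kF$. We regard words in $X$, and elements of $L_k$, as elements of $\Lambda$ via $x_i\mapsto\xi_i$.

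\subsection{The tree part}

\begin{definition}
The \emph{marked group} of $D$ is the quotient $G(D)$ of $F(D)$ by the relators $r_e$, together with the elements $x_1,\dots,x_n,x_1',\dots,x_n'$.
\end{definition}

The moves (S), (K) and (C) induce Tietze transformations. Hence the marked group, up to isomorphism, depends only on the welded string link. The next lemma is standard.

\begin{lemma}\label{lem:rho}
There is a unique homomorphism $\rho:G(D)\to\widehat F$ with $\rho(x_i)=x_i$ for all $i$.
\end{lemma}

\begin{proof}
The relations are equivalent to the equations $a=\lambda_a^{-1}x_i\lambda_a$, where $a$ is an arc of strand $i$ and $\lambda_a$ is the product of the labels preceding it. If two assignments of values in $\widehat F$ to the arcs agree modulo $\Gamma_m$, then the right hand sides agree modulo $\Gamma_{m+1}$. So iteration converges to a solution, and the solution is unique.
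\end{proof}

Let $\theta:\Z G(D)\to\Lambda$ be the ring homomorphism given by $\rho$ and the Magnus expansion.

\begin{definition}
For $d\geq1$, the degree $d$ \emph{tree part} $\phi_d(D)$ is the $n$-tuple of the homogeneous components of degree $d+1$ of $\theta(x_1'),\dots,\theta(x_n')$.
\end{definition}

These are a repackaging of the welded Milnor invariants; see \cite{ABMW,Col}.

\subsection{The wheel part}

For a square matrix over $\Lambda$, let $\tr$ denote the sum of the diagonal entries, with words read cyclically. If the constant term $A_0$ of a matrix $A$ is invertible over $\Z$, put
\[ \Log A=\tr\log(A_0^{-1}A)\ \in\ \prod_{d\geq1}\cyc_d\otimes\Q. \]
Since $\tr$ vanishes on commutators, the Baker--Campbell--Hausdorff formula gives $\Log(AB)=\Log A+\Log B$. So $\Log$ is a homomorphism on $K_1(\Lambda)$, and its part of degree less than $k$ is a homomorphism on $K_1(\Lambda/I^k)$. For $g\in F$, the value of $\Log$ on the Magnus expansion of $\pm g$ is a linear combination of the series
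\[ \ell_i=\tr\log(1+\xi_i). \]
Traces of logarithms were used in a similar way for boundary links in \cite{GL}, and for homology cylinders in \cite{NSS}.

Let $\partial_f$ denote the Fox derivative with respect to the arc $f^+$. The \emph{Jacobian} of $D$ is the square matrix $A_D=(-\partial_fr_e)$ over $\Z G(D)$, with rows and columns indexed by the heads. Explicitly,
\begin{equation}\label{eq:jac}
(A_D)_{ef}=\partial_fe^+-u_e^{-1}\,\partial_fe^--u_e^{-1}(e^--1)\,\partial_fu_e .
\end{equation}
Its image under the augmentation is unitriangular, so $\Log\theta(A_D)$ is defined.

\begin{definition}
Let $c_i\in\Z$ be the coefficient of $\xi_i$ in $\Log\theta(A_D)$. The \emph{wheel part} of $D$ is
\[ \omega(D)=\Log\theta(A_D)-\sum_ic_i\ell_i . \]
Its degree $d$ component is denoted $\omega_d(D)$, and we set $v_d(D)=(\phi_d(D),\omega_d(D))$.
\end{definition}

Note that $\omega_1=0$, that $v_d(1)=0$, and that $d!\,v_d$ has integer coefficients. We prove more than the invariance of $\omega$ under the moves.

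\begin{prop}\label{prop:marked}
Each $v_d(D)$ depends only on the isomorphism class of the marked group of $D$. In particular, $v_d$ is an invariant of welded string links.
\end{prop}

\begin{proof}
For $\phi_d$ this follows from the uniqueness in Lemma~\ref{lem:rho}. For $\omega$ we use two facts about a finitely generated torsion-free nilpotent group $N$:
\begin{enumerate}
\item the powers of the augmentation ideal of $\Z N$ have zero intersection \cite{Jen};
\item the Whitehead group of $N$ vanishes, that is, $K_1(\Z N)$ consists of the classes of the units $\pm g$ with $g\in N$ \cite{FH}.
\end{enumerate}

Suppose that $D$ and $D'$ have the same marked group $G$, and let $I_G$ be the augmentation ideal of $\Z G$. As a left module, $I_G$ is generated by the elements $a-1$, for $a$ an arc of $D$, and the rows of the Fox matrix are defining relations. Hence
\[ M=I_G\Big/\sum_i\Z G\,(x_i-1) \]
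is the cokernel of right multiplication by $A_D$ on row vectors. Likewise it is the cokernel of $A_{D'}$.

Fix $k\geq2$, put $N=F/\Gamma_kF$ and $R=\Z N$, and map $\Z G$ to $R$ using $\rho$. Over $R$ we can write $A_D=A_0(1-B)$, where $A_0$ is an invertible integer matrix and the entries of $B$ lie in the augmentation ideal. If a row vector $z$ satisfies $zA_D=0$, then $zA_0=zA_0B^m$ for all $m$, so $z=0$ by (1). The two-term complexes $C$ and $C'$ over $R$ with differentials $A_D$ and $A_{D'}$ are therefore free resolutions of the same module $R\otimes_{\Z G}M$.

Choose a chain homotopy equivalence $C\to C'$. Its mapping cone is a based acyclic complex, whose torsion is the class of some $\pm g$ by (2). Now extend scalars along the Magnus expansion $R\to\Lambda/I^k$. Both $C$ and $C'$ become acyclic. Torsion is additive in short exact sequences of based acyclic complexes \cite[Theorem 3.1]{Mil}, so the classes of $\theta(A_D)$ and $\theta(A_{D'})$ in $K_1(\Lambda/I^k)$ differ by the class of $\pm g^{\pm1}$. Thus, in degrees less than $k$, the series $\Log\theta(A_D)$ and $\Log\theta(A_{D'})$ differ by a linear combination of the $\ell_i$. The normalisation removes this difference. As $k$ is arbitrary, $\omega(D)=\omega(D')$.
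\end{proof}

\begin{example}
For $n=1$ the ring $\Lambda$ is commutative, and $\det\theta(A_D)$ is the Alexander polynomial in $t=1+\xi_1$. So $\omega=\log\Delta$, where $\Delta$ is normalised by $\Delta(1)=1$ and $\Delta'(1)=0$. This is the polynomial used in \cite{HS,MY}.
\end{example}

\begin{prop}\label{prop:ft}
The invariant $v_d$ is of finite type of degree at most $d$.
\end{prop}

\begin{proof}
Let $D$ be a Gauss diagram. Introduce a central variable $t_e$ for each arrow, and consider power series in the $\xi_i$ with coefficients in $\Z[t]$. Let $\Lambda'$ be the ring of those series whose component of $\xi$-degree $m$ has $t$-degree at most $m$, for all $m$. Let $I'$ be the ideal of $\Lambda'$ defined by the bound $m-1$ instead, so that its elements have no constant term. Then $t_eI'\subseteq\Lambda'$.

Assign series $\theta_t(a)$ to the arcs by solving
\[ \theta_t(x_i)=1+\xi_i,\qquad \theta_t(e^+)=g_e^{-1}\theta_t(e^-)g_e,\qquad g_e=1+t_e\big(\theta_t(u_e)-1\big). \]
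As in Lemma~\ref{lem:rho}, there is a unique solution, obtained by iteration. If all arcs have values in the group $1+I'$, then each $g_e$ is a unit of $\Lambda'$, and conjugation by it preserves $1+I'$. So the solution lies in $1+I'$. In particular, the component of $\theta_t(x_i')$ of degree $d+1$ has $t$-degree at most $d$.

Next, define a matrix with entries in $\Lambda'$ by
\[ (A_t)_{ef}=\partial_fe^+-g_e^{-1}\,\partial_fe^--t_e\,g_e^{-1}\big(\theta_t(e^-)-1\big)\,\theta_t(\partial_fu_e). \]
Its constant term does not depend on $t$, so the degree $d$ component of $\Log A_t$ has $t$-degree at most $d$. The coefficients $c_i$ have $t$-degree at most $1$, so this bound survives the normalisation.

At a vertex of the cube, $\theta_t$ and $A_t$ specialise to $\theta$ and to the image of the Jacobian \eqref{eq:jac}, for the diagram in which $u_e$ is replaced by $1$ whenever $t_e=0$. Hence $v_d$ is given on the cube by a polynomial of degree at most $d$.
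\end{proof}

\section{The associated graded of the $w_k$-filtration}

\begin{definition}
Let $\G_k$ be the monoid of $w_{k+1}$-equivalence classes of those $D\in\W_n$ with $D\sim_k1$. For $u\in F(X\cup\{y\})$, the \emph{elementary diagram} $T_i(u)$ is the word diagram with a single head, on strand $i$, labelled $u$. Here $y$ is the arc after the head. We say that $T_i(u)$ has \emph{degree} $k$ if $u\in\Gamma_kF(X\cup\{y\})$.
\end{definition}

\subsection{Separating a head}

We begin with a lemma of a kind familiar from clasper theory; compare \cite{Hab,MY,CM}.

\begin{lemma}\label{lem:sep}
Let $e$ be a head on strand $i$ of $D$, with $u_e\in\Gamma_kF(D)$. Obtain $\bar u$ from $u_e$ by sending the arcs of each strand $j\neq i$ to $x_j$, the arcs of strand $i$ before $e$ to $x_i$, and those after $e$ to $y$. Then
\[ D\sim_{k+1}(D\setminus e)\cdot T_i(\bar u). \]
\end{lemma}

\begin{proof}
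Let $f\neq e$ be a head. The following two operations preserve the $w_{k+1}$-class of $D$, and change neither $D\setminus e$ nor $\bar u$.
\begin{itemize}
\item[(a)] Replace $e^+$ by $e^-$ in $u_f$. Indeed, \eqref{eq:subst} replaces $e^+$ by $e^-[e^-,u_e]$, and $[e^-,u_e]\in\Gamma_{k+1}$.
\item[(b)] Replace $f^-$ by $f^+$ in $u_e$. Indeed, (C) allows the substitution $f^-\mapsto u_ff^+u_f^{-1}$. This agrees with $f^-\mapsto f^+$ on the abelianisation of $F(D)$, and hence on $\Gamma_k/\Gamma_{k+1}$.
\end{itemize}

Suppose that $e$ is immediately followed on its strand by a head $f$. Using (a) and (b), remove the arc $e^+=f^-$ from all labels. We can then merge $e$ and $f$ into one head labelled $u_eu_f$. As $u_eu_f\equiv u_fu_e$ modulo $\Gamma_{k+1}$, we can split it again in the opposite order. This moves $e$ past $f$ without changing $D\setminus e$ or $\bar u$.

Repeat until $e$ is the last head on strand $i$. Use (a) to remove $e^+$ from all other labels. Then apply (b) to the other heads in order along each strand, so that $u_e$ involves only $e^-$, $e^+$ and the final arcs of the other strands. The result is $(D\setminus e)\cdot T_i(\bar u)$.
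\end{proof}

\begin{prop}\label{prop:gen}
Let $k\geq1$.
\begin{enumerate}
\item If $D\sim_kD'$, then $D'\sim_{k+1}D\cdot T$ for a product $T$ of elementary diagrams of degree $k$.
\item The monoid $\G_k$ is an abelian group, central in $\W_n/{\sim_{k+1}}$. The maps $T_i$ induce homomorphisms $L_k(X\cup\{y\})\to\G_k$, whose images generate $\G_k$.
\end{enumerate}
\end{prop}

\begin{proof}
A move (W$_k$) changes a label $u$ to $uc$ with $c\in\Gamma_k$. Split off a head labelled $c$ and apply Lemma~\ref{lem:sep} to it. Doing this for each move in a sequence gives (1).

Let $u,u'\in\Gamma_kF(X\cup\{y\})$. Applying the lemma to the head of $T_i(u)$ in a product $T_i(u)\cdot D$ gives $T_i(u)\cdot D\sim_{k+1}D\cdot T_i(u)$. Splitting the head of $T_i(uu')$ and applying the lemma to the second half gives $T_i(uu')\sim_{k+1}T_i(u)\cdot T_i(u')$. Also, $T_i(u)\sim_{k+1}1$ if $u\in\Gamma_{k+1}$. Together with (1) for $D=1$, this proves (2).
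\end{proof}

\subsection{Wheels}

We write $\G_k$ additively. In the argument of $T_i$, put $\delta=y-x_i$, the class of $x_i^{-1}y$. Then $X\cup\{\delta\}$ is another free generating set of the Lie ring. The ideal generated by $\delta$ is spanned by the elements $c\cdot\delta$, so
\begin{equation}\label{eq:span}
L_k(X\cup\{y\})=L_k+\operatorname{span}\big\{\,c\cdot\delta\ :\ c\text{ is a word of length }k-1\text{ in }X\cup\{\delta\}\,\big\}.
\end{equation}
The first summand gives the trees. The next lemma is the key step: it shows that the second summand contributes only cyclic words.

\begin{lemma}\label{lem:wheel}
Let $k\geq2$, and let $c$ be a word of length $k-1$ in $X\cup\{\delta\}$.
\begin{enumerate}
\item If $c$ contains $\delta$, then $T_i(c\cdot\delta)=0$ in $\G_k$.
\item If $c$ is a word in $X$, then $T_i(c\cdot\delta)\in\G_k$ depends only on the cyclic word $x_ic$.
\end{enumerate}
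\end{lemma}

\begin{proof}
If $c$ is a power of $\delta$, then $c\cdot\delta=0$. Otherwise choose a factorisation $c=a\,x_j\,b$, where the words $a$ and $b$ may be empty and $j$ may equal $i$. Their lengths satisfy $|a|+|b|+2=k$.

Let $E$ be the word diagram with two heads, $e$ on strand $i$ and $f$ on strand $j$, labelled by the group commutators
\[ u_e=a\cdot\delta_f,\qquad u_f=b\cdot\delta_e . \]
If $i=j$, we place $f$ before $e$. In $a$ and $b$, each letter $x_l$ is read as the initial arc of strand $l$, and each letter $\delta$ is read as $\delta_e$. In all cases $f^-=x_j$. We will simplify $E$ in two ways.

\emph{First simplification.} Apply \eqref{eq:subst} to $\delta_f$ in the label of $e$. This label becomes
\[ u_e'=a\cdot[x_j,\,b\cdot\delta_e]=c\cdot\delta_e\ \in\Gamma_k . \]
Now apply \eqref{eq:subst} to the last $\delta_e$ in the label of $f$. This label becomes $b\cdot[e^-,u_e']\in\Gamma_{k+1}$. By (W$_{k+1}$) and (S) we can erase $f$. Therefore
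\begin{equation}\label{eq:first}
E\sim_{k+1}T_i(c\cdot\delta).
\end{equation}

\emph{Second simplification.} Start again from $E$, and apply \eqref{eq:subst} to the last $\delta_e$ in the label of $f$. This label becomes
\[ u_f'=b\cdot[e^-,\,a\cdot\delta_f], \]
an iterated commutator with $k$ leaves. The label of $e$ is still $u_e=a\cdot\delta_f$.

Suppose that $c$ contains $\delta$. Then one of the leaves of $u_f'$ is $\delta_e$. Replacing it by $[e^-,u_e]\in\Gamma_2$ puts the label of $f$ in $\Gamma_{k+1}$, so we can erase $f$. This sets $\delta_f=1$, and so the label of $e$ becomes $1$. Hence $E\sim_{k+1}1$, which with \eqref{eq:first} proves (1).

Suppose instead that $c$ is a word in $X$. Apply \eqref{eq:subst} to $\delta_f$ in the label of $e$. This label becomes $a\cdot[f^-,u_f']\in\Gamma_{k+1}$, so we can erase $e$, leaving the single head $f$ labelled $u_f'$. If $i\neq j$, then $e^-=x_i$ and the result is $T_j(b\,x_i\,a\cdot\delta)$. If $i=j$, then $e^-=f^+$ and the result is
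\[ T_j(b\,y\,a\cdot\delta)=T_j(b\,x_i\,a\cdot\delta)+T_j(b\,\delta\,a\cdot\delta), \]
where the last term vanishes by (1). In both cases, comparison with \eqref{eq:first} gives
\[ T_i(a\,x_j\,b\cdot\delta)=T_j(b\,x_i\,a\cdot\delta). \]
As the factorisation of $c$ varies, the word $x_j\,b\,x_i\,a$ runs through all other rotations of $x_ic=x_i\,a\,x_j\,b$. This proves (2).
\end{proof}

\subsection{The graded quotients}

For $k\geq2$, put $\mathsf P_k=L_k^{\oplus n}\oplus\cyc_k$. Define $\Psi_k:\mathsf P_k\to\G_k$ by sending $u$ in the $i$th copy of $L_k$ to $T_i(u)$, and the cyclic word $x_ic$ to $T_i(c\cdot\delta)$. This is well defined by Lemma~\ref{lem:wheel}. Let $\mathsf P_1\subseteq L_1^{\oplus n}$ consist of the tuples whose $i$th entry does not involve $x_i$, and define $\Psi_1$ by the same rule.

\begin{theorem}\label{thm:graded}
For every $k\geq1$, the map $\Psi_k:\mathsf P_k\to\G_k$ is an isomorphism, and $v_k$ is an injective homomorphism on $\G_k$.
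\end{theorem}

\begin{proof}
For $k\geq2$, the map $\Psi_k$ is surjective by Proposition~\ref{prop:gen}, equation \eqref{eq:span} and Lemma~\ref{lem:wheel}. For $k=1$ it is surjective because $T_i(x_i)$ and $T_i(y)$ are trivial by (K).

By Proposition~\ref{prop:ft} and Lemma~\ref{lem:easy}, $v_k$ is constant on $w_{k+1}$-classes. If $T\sim_k1$ and $D$ is arbitrary, then $(D-1)(T-1)\in\I^{k+1}$, so
\begin{equation}\label{eq:add}
v_k(D\cdot T)=v_k(D)+v_k(T).
\end{equation}
In particular, $v_k$ is a homomorphism on $\G_k$. It remains to show that $v_k\circ\Psi_k$ is injective.

For an elementary diagram $T_i(u)$, the final arc of strand $i$ is $y=x_i[x_i,u]$. By \eqref{eq:jac}, the Jacobian is the $1\times1$ matrix
\[ A=1-u^{-1}(x_i-1)\,\frac{\partial u}{\partial y}. \]

If $u\in\Gamma_kF$, then $A=1$ and $\omega=0$. The tuple $\phi_k$ has $[\xi_i,u]$ in position $i$ and zero elsewhere.

Now let $k\geq 2$ and $u=c\cdot(x_i^{-1}y)$, with $c$ a word of length $k-1$ in $X$. Since $\rho(y)\equiv x_i$ modulo $\Gamma_2$, the element $\rho(u)$ is trivial modulo $\Gamma_{k+1}$, and so $\phi_k=0$. In the associative expansion of the Lie element $c\cdot(y-x_i)$, the only word ending in $y$ is $cy$. Hence $\theta(\partial u/\partial y)\equiv c$ modulo $I^k$, and $\theta(A)\equiv1-\xi_ic$ modulo $I^{k+1}$. Therefore $\omega_k=-\tr(\xi_ic)$.

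We have shown that
\[ v_k\Psi_k(u_1,\dots,u_n;\,w)=\big([\xi_1,u_1],\dots,[\xi_n,u_n];\,-w\big), \]
where $w=0$ if $k=1$. A homogeneous element of degree $k$ commuting with $\xi_i$ is a multiple of $\xi_i^k$. No non-zero such multiple lies in $L_k$ when $k\geq2$, and for $k=1$ these multiples are excluded by the definition of $\mathsf P_1$. Since $\cyc_k$ embeds in $\cyc_k\otimes\Q$, the map $v_k\circ\Psi_k$ is injective.
\end{proof}

\section{A characterisation of finite type invariants}

\subsection{The Goussarov--Habiro property}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $n,k\geq1$ and $D,D'\in\W_n$. The following are equivalent:
\begin{enumerate}
\item $D$ and $D'$ are $w_k$-equivalent.
\item $D$ and $D'$ share all finite type invariants of degree less than $k$, with values in any abelian group.
\item $D$ and $D'$ share all integer valued finite type invariants of degree less than $k$.
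\item $v_d(D)=v_d(D')$ for $1\leq d<k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Lemma~\ref{lem:easy}, and $(2)\Rightarrow(3)$ is immediate. The coefficients of $d!\,v_d$ are integer valued invariants of degree at most $d$ by Proposition~\ref{prop:ft}, which gives $(3)\Rightarrow(4)$.

Assume (4). We have $D\sim_1D'$. Suppose that $D\sim_dD'$ for some $d<k$. By Proposition~\ref{prop:gen}, $D'\sim_{d+1}D\cdot T$ with $T\sim_d1$. Equation \eqref{eq:add} gives
\[ v_d(T)=v_d(D')-v_d(D)=0. \]
By Theorem~\ref{thm:graded}, $T\sim_{d+1}1$, and so $D'\sim_{d+1}D$. Induction on $d$ gives (1).
\end{proof}

\begin{cor}\label{cor:group}
The monoid $\W_n/{\sim_k}$ is a torsion-free nilpotent group. It has a central series with free abelian quotients $\mathsf P_1,\dots,\mathsf P_{k-1}$, where $\mathsf P_1$ has rank $n(n-1)$ and
\[ \operatorname{rank}\mathsf P_d=\frac1d\sum_{m\mid d}\big(n\,\mu(m)+\varphi(m)\big)\,n^{d/m}\qquad\text{for }d\geq2. \]
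Here $\mu$ is the M\"obius function and $\varphi$ is Euler's function.
\end{cor}

\begin{proof}
If $D\cdot D'\sim_d1$, then $D\cdot D'$ defines an element of the group $\G_d$, so $D$ has a right inverse up to $\sim_{d+1}$. By induction, every element of $\W_n/{\sim_k}$ has a right inverse, so this monoid is a group. The kernel of $\W_n/{\sim_{d+1}}\to\W_n/{\sim_d}$ is the central subgroup $\G_d\cong\mathsf P_d$. The ranks follow from Witt's formula for $L_d$ and the count of necklaces.
\end{proof}

For $n=1$ the ranks are $0,1,1,1,\dots$, in agreement with \cite{MY}. For $n=2$ they are $2,5,8,12,\dots$.

\begin{remark}
In \cite{BND,DHR}, the move R1 is replaced by a weaker move which only identifies the two kinks of the same sign. Our proof uses (K) only to remove $T_i(x_i)$ and $T_i(y)$ from $\G_1$. With the weaker move these two elements are equal, and they are detected by the sum of the signs of the self-crossings of strand $i$. So Theorem~\ref{thm:main} holds in that setting too, once these $n$ numbers are added to $v_1$.
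\end{remark}

\begin{remark}\label{rmk:closed}
As in the classical case \cite{Hab}, the theorem fails for closed links. Let $B$ be the closure of $T_1([x_2,x_3])\in\W_3$, and let $O$ be the unlink. Expand each of the four crossings of $B$ as a virtual crossing plus a difference term. Modulo $\I^3$, the element $B-O$ is a sum of four terms, each with one arrow from the second component and one from the third. Two heads on a circle have only one cyclic order, so these terms agree up to the signs of their arrows, and they cancel. Thus $B$ and $O$ share all invariants of degree less than $3$.

On the other hand, (W$_3$) preserves the link group modulo $\Gamma_3$ with its peripheral subgroups. In this quotient, the first peripheral subgroup is cyclic for $O$, and is $\langle x_1,[x_2,x_3]\rangle\cong\Z^2$ for $B$. So $B$ and $O$ are not $w_3$-equivalent.
\end{remark}

\subsection{The integral completion}

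Choose a basis of each $\mathsf P_d$, and order the union $\mathcal B$ of these bases so that the degree $|b|$ is non-decreasing. For $b\in\mathcal B$, choose $T_b\in\W_n$ representing $\Psi_{|b|}(b)$. By Corollary~\ref{cor:group}, each $D\in\W_n$ determines unique integers $m_b(D)$ such that, for every $k$,
\begin{equation}\label{eq:normal}
D=\prod_{|b|<k}T_b^{\,m_b(D)}\quad\text{in the group }\W_n/{\sim_k}.
\end{equation}
All products are taken in the order of $\mathcal B$. For a finitely supported family $r=(r_b)$ of non-negative integers, put
\[ |r|=\sum_br_b|b|,\qquad \tau^r=\prod_b(T_b-1)^{r_b},\qquad \binom{m(D)}{r}=\prod_b\binom{m_b(D)}{r_b}. \]
By Lemma~\ref{lem:easy}, $\tau^r\in\I^{|r|}$. The argument below follows the construction of Jennings' basis for the group ring of a nilpotent group \cite{Jen}.

\begin{theorem}\label{thm:completion}
The group $\Z[\W_n]/\I^k$ is free abelian with basis $\{\tau^r:|r|<k\}$, and in it
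\begin{equation}\label{eq:expansion}
D=\sum_{|r|<k}\binom{m(D)}{r}\,\tau^r .
\end{equation}
Hence the finite type invariants of degree less than $k$ with values in an abelian group $V$ are exactly the sums $\sum_{|r|<k}\binom{m}{r}a_r$, with uniquely determined $a_r\in V$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:easy}, the multiplicative map $\W_n\to\Z[\W_n]/\I^k$ factors through $\W_n/{\sim_k}$. Each $T_b-1$ is nilpotent in the target, so \eqref{eq:normal} and the binomial theorem give \eqref{eq:expansion}. In particular, the $\tau^r$ span.

We claim that $m_b$ is of finite type of degree at most $|b|$. Assume this for $|b|<d$. Applying $v_d$ to \eqref{eq:expansion} with $k=d+1$ gives
\[ \sum_{|b|=d}m_b(D)\,v_d(T_b)=v_d(D)-\sum_r\binom{m(D)}{r}v_d(\tau^r), \]
where $r$ runs over the families with $|r|\leq d$ which are supported in degrees less than $d$. The right hand side is an invariant of degree at most $d$, by induction and the bound on the degree of a product. The vectors $v_d(T_b)$ with $|b|=d$ are linearly independent by Theorem~\ref{thm:graded}, so the claim follows.

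For $|r|<k$, the integer valued invariant $\binom mr$ thus has degree less than $k$, and defines a linear functional on $\Z[\W_n]/\I^k$. Its value on $\tau^s$ is the finite difference of order $s$, at the origin, of the polynomial $\prod_b\binom{m_b}{r_b}$. This is $1$ if $r=s$ and $0$ otherwise. So the $\tau^r$ are linearly independent.
\end{proof}

It follows that the $\tau^r$ with $|r|=d$ form a basis of $\I^d/\I^{d+1}$. Formula \eqref{eq:expansion} therefore gives an isomorphism of filtered abelian groups
\[ \varprojlim_k\ \Z[\W_n]/\I^k\ \cong\ \prod_{d\geq0}\I^d/\I^{d+1} \]
whose associated graded map is the identity. In other words, welded string links have an expansion over $\Z$. Unlike the rational expansion of \cite{BND}, it is not claimed to be homomorphic.

\section{Finite type invariants of ribbon tubes}

The invariants in Theorem~\ref{thm:main}(4) were constructed from the marked group alone. This has the following consequence.

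\begin{theorem}\label{thm:group}
If two welded string links have isomorphic marked groups, then they are $w_k$-equivalent for every $k$. Hence they share all finite type invariants, with values in any abelian group.
\end{theorem}

\begin{proof}
All the invariants $v_d$ agree by Proposition~\ref{prop:marked}, so Theorem~\ref{thm:main} applies for every $k$.
\end{proof}

A \emph{ribbon tube} is a ribbon embedding of $n$ annuli in $B^3\times[0,1]$ with standard boundary, taken up to isotopy fixing the boundary. We use two facts about Satoh's tube map; see \cite{Sat} and \cite{ABMW}. First, it is a surjective homomorphism $\Tube$ from $\W_n$ to the monoid of ribbon tubes. Second, the fundamental group of the exterior of $\Tube(D)$ is isomorphic to $G(D)$, in such a way that $x_i$ and $x_i'$ are the standard meridians of the two boundary circles of the $i$th annulus.

Define $w_k$-equivalence of ribbon tubes to be the equivalence relation generated by the pairs $\Tube(D)$, $\Tube(D')$ with $D\sim_kD'$.

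\begin{cor}\label{cor:tube}
Every finite type invariant of welded string links factors through $\Tube$. For every $k$, the tube map induces an isomorphism from $\W_n/{\sim_k}$ to the monoid of ribbon tubes up to $w_k$-equivalence.
\end{cor}

\begin{proof}
If $\Tube(D)=\Tube(D')$, then $D$ and $D'$ have isomorphic marked groups. By Theorem~\ref{thm:group}, they share all finite type invariants, and $D\sim_kD'$. The first conclusion gives the factorisation. The second shows that the induced surjection on $w_k$-classes is injective.
\end{proof}

Thus Corollary~\ref{cor:group} and the normal form \eqref{eq:normal} also classify ribbon tubes up to $w_k$-equivalence. If the tube map fails to be injective on string links, no finite type invariant can detect the failure.

\end{document}
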